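\documentclass[12pt]{amsart}

\usepackage{amssymb}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dv}{div}
\newcommand{\ee}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\di}{\diamondsuit}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of the characterization of polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bianchi, Gardner, Gronchi, and Kiderlen showed that a rearrangement of functions on $\R^n$ is determined by a map between sets, and used this to characterize polarization. If the set map preserves the perimeter of convex bodies and fixes unions of two disjoint balls symmetric in a hyperplane $H$, then the rearrangement is the identity, the reflection in $H$, or one of the two polarizations with respect to $H$. We give short, self-contained proofs of both results. The isoperimetric inequality is not used, and the hypotheses are needed only for balls that miss $H$.
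\end{abstract}

\section{Introduction}

Many inequalities in geometry and analysis are proved by moving the mass of a set or function into a better position. One of the simplest ways to do so is to compare each point with its mirror image. Let $H$ be an oriented $(n-1)$-dimensional subspace of $\R^n$, bounding the closed half-spaces $H^+$ and $H^-$, and write $x^\dagger$ for the reflection of $x$ in $H$. The {\em polarization} of $f:\R^n\to\R$ is
\begin{equation}\label{pol}
P_Hf(x)=\begin{cases}
\max\{f(x),f(x^{\dagger})\},& \text{if $x\in H^+$,}\\
\min\{f(x),f(x^{\dagger})\},& \text{if $x\in H^-$.}
\end{cases}
\end{equation}
This operation goes back to Wolontis \cite{Wol}. Baernstein and Taylor \cite{BT} applied it to integral inequalities, and Brock and Solynin \cite{BS} showed that repeated polarizations approximate the Steiner and Schwarz rearrangements.

Bianchi, Gardner, Gronchi, and Kiderlen \cite{BGGK1} asked what distinguishes $P_H$ among all rearrangements, that is, among monotonic and equimeasurable maps $T$ on a class of functions. (Sections~\ref{prelim} and~\ref{props} contain the definitions.) Their answer is expressed through the induced set map $\di_TA=\{x:T1_A(x)=1\}$. The main theorem, \cite[Theorem~6.21]{BGGK1}, concerns rearrangements of the symmetrizable functions or of the nonnegative functions vanishing at infinity. It says that if $\di_T$ is perimeter preserving on convex bodies and invariant on $H$-symmetric unions of two disjoint balls, then $T$ is essentially $\Id$, $\dagger$, $P_H$, or $P_H^\dagger=\dagger\circ P_H$. There is a version for set maps \cite[Theorem~6.16]{BGGK1} and one for larger classes of functions \cite[Theorem~6.22]{BGGK1}. The subject is surveyed in \cite{BG} and developed further in \cite{BGGK2,BGGK3}. We know of no proof of these theorems other than the original one.

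That proof has two parts. The first shows that $\di_T$ determines $T$ \cite[Theorem~4.8]{BGGK1}, after establishing how $T$ acts on essential infima, on constants, and on the functions $\alpha1_A+\beta$. The second classifies the set maps. It uses the equality case of the isoperimetric inequality to show that balls go to balls, proves that cylinders orthogonal to $H$ are respected, and constructs a contraction of $\R$ that governs the motion of balls. It then passes from balls to countable unions of balls, and from these to compact and measurable sets.

Here both parts are replaced by direct arguments. In Section~\ref{rearr}, one auxiliary function with two values links an arbitrary super-level set to a characteristic function, and this gives the first part. In Section~\ref{sets}, the definition of perimeter shows that a ball missing $H$ is either fixed or reflected. The inequality $|\di A\setminus\di E|\le|A\setminus E|$, applied at density points, then identifies the image of every set $E$ at once. The resulting Theorems~\ref{thmsets} and~\ref{thmmain} contain the three characterizations just quoted, and no result of \cite{BGGK1} is assumed. The Appendix, which is not needed for the main theorem, recovers the explicit formulas for rearrangements in \cite[Section~4]{BGGK1}. We do not treat the results of \cite{BGGK1} on pointwise maps or on maps defined only on convex bodies.

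Several ingredients are borrowed. The inequality above is the form for sets of the observation of Crandall and Tartar \cite{CT} that maps preserving order and integrals are $L^1$-contractions. The vector field in Lemma~\ref{twoballs} is the standard calibration of a ball; see \cite{CCMN} for this notion. From \cite{BGGK1} we take the device of proving one inclusion and then comparing measures, the use of the function $-\|x\|$ in Theorem~\ref{levels}(iii), and the splitting of $P_HE$ into a folded part and a symmetric part, which occurs for unions of balls in the proof of \cite[Lemma~6.15]{BGGK1}. Density points enter the theory of rearrangements in \cite{BGGK2}, and two balls are compared through a third containing both in \cite[Lemma~6.2]{BGGK1} and \cite[Lemma~4.2]{BGGK3}.

\section{Preliminaries}\label{prelim}

We work in $\R^n$, $n\ge2$, with the subspace $H$ fixed. Balls are closed and have positive radius, and $B(x,r)$ has center $x$ and radius $r$. Lebesgue measure is written $|\cdot|$. The nonempty compact sets form the class $\cC^n$, and the measurable sets of finite measure form $\cL^n$. We abbreviate $\{x:f(x)>t\}$ to $\{f>t\}$.

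Equalities, inequalities, and inclusions between sets or functions are understood to hold {\em essentially}, that is, up to a null set. We often use the fact that
\begin{equation}\label{same}
A\subset A'\ \text{ and }\ |A|=|A'|<\infty\quad\Rightarrow\quad A=A'.
\end{equation}
If $\{f>t\}=\{g>t\}$ for all $t$ in a dense subset of $\R$, then $f=g$, as one sees by taking a countable dense set of such $t$.

Let $\cM$ be the class of real-valued measurable functions on $\R^n$ and $\cM_+$ that of the nonnegative ones. The {\em symmetrizable} functions and those {\em vanishing at infinity} form the classes
\begin{align*}
\cS&=\{f\in\cM: |\{f>t\}|<\infty\text{ for all }t>\essinf f\},\\
\cV&=\{f\in\cM_+: |\{f>t\}|<\infty\text{ for all }t>0\}.
\end{align*}
Note that $\cV\subset\cS$ and that $\essinf f=0$ for $f\in\cV$. Each of the four classes contains $1_A$ for $A\in\cL^n$. Each is also closed under taking the maximum of two functions, because $\{\max\{f,g\}>t\}=\{f>t\}\cup\{g>t\}$ and the essential infimum of $\max\{f,g\}$ is at least that of $f$ and of $g$.

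A point $x$ is a {\em density point} of a measurable set $E$ if $|B(x,r)\setminus E|=o(r^n)$ as $r\to0$. By Lebesgue's density theorem \cite[Section~1.7]{EG}, the set of density points of $E$ essentially equals $E$.

The {\em perimeter} of a measurable set $F$ is (see \cite[Section~5.1]{EG})
$$
S(F)=\sup\left\{\int_F\dv V\,dx: V\in C^1_c(\R^n;\R^n),\ \|V\|\le1\right\}.
$$
A ball $B$ of radius $r$ has $S(B)=n|B|/r$. If $F$ lies in a compact set $K$, and $V$ is a $C^1$ vector field near $K$ with $\|V\|\le1$ on $K$, then
\begin{equation}\label{per}
\int_F\dv V\,dx\le S(F).
\end{equation}
Indeed, for $\delta>0$ the field $\chi V/(1+\delta)$ is admissible in the supremum, where $\chi$ is a smooth cutoff function equal to $1$ near $K$ and supported where $\|V\|<1+\delta$.

\section{Properties of maps}\label{props}

Let $\cE\subset\cL^n$ contain all balls and be closed under finite unions, as $\cC^n$ and $\cL^n$ are. A map $\di:\cE\to\cL^n$ is {\em monotonic} if $\di A\subset\di E$ whenever $A\subset E$, and {\em measure preserving} if $|\di A|=|A|$, for $A,E\in\cE$. We consider two further properties.

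\smallskip

(B1)\quad $\di(B\cup B^\dagger)=B\cup B^\dagger$ for each ball $B$ disjoint from $H$.

(B2)\quad $S(\di B)\le S(B)$ for each ball $B$ disjoint from $H$.

\smallskip

\noindent If $\di$ is invariant on $H$-symmetric unions of two disjoint balls, then (B1) holds. If it is perimeter preserving on convex bodies, meaning that $S(\di K)=S(K)$ for every convex body $K$, then (B2) holds. Thus (B1) and (B2) follow from the hypotheses in \cite{BGGK1}.

Let $X=\cM$, $\cM_+$, $\cS$, or $\cV$. A map $T:X\to X$ is {\em monotonic} if $f\le g$ implies $Tf\le Tg$, and {\em equimeasurable} if $|\{Tf>t\}|=|\{f>t\}|$ for all $f\in X$ and $t\in\R$. A {\em rearrangement} is a map with both properties. Its {\em induced map} is given by $\di_TA=\{T1_A=1\}$ for $A\in\cL^n$.

Each of the four maps $R=\Id$, $\dagger$, $P_H$, $P_H^\dagger$ acts on sets by $1_{RE}=R1_E$. In particular,
\begin{equation}\label{polset}
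P_HE=\left((E\cup E^\dagger)\cap H^+\right)\cup(E\cap E^\dagger),
\end{equation}
and $P_H^\dagger E$ is obtained on replacing $H^+$ by $H^-$. Since $R$ only permutes the values at $x$ and $x^\dagger$, we have $|RE|=|E|$. It is clear from \eqref{pol} that $\{Rf>t\}=R\{f>t\}$ for all $t\in\R$.

\section{Rearrangements and their induced maps}\label{rearr}

\begin{thm}\label{levels}
Let $X=\cM$, $\cM_+$, $\cS$, or $\cV$, let $T:X\to X$ be a rearrangement, and let $f\in X$ and $t\in\R$.

\noindent{\rm(i)} The induced map $\di_T:\cL^n\to\cL^n$ is monotonic and measure preserving.

\noindent{\rm(ii)} If $|\{f>t\}|<\infty$, then $\{Tf>t\}=\di_T\{f>t\}$.

\noindent{\rm(iii)} If $X=\cM$ or $\cS$ and $t<\essinf f$, then $\{Tf>t\}=\R^n$.
\end{thm}

\begin{proof}
We begin with two consequences of \eqref{same}, for $g,h\in X$, $s,s'\in\R$, and $A\in\cL^n$.

\smallskip

(a) {\em If $\{g>s\}=\{g>s'\}=A$, then $\{Tg>s\}=\{Tg>s'\}$.} The last two sets are nested, and both have measure $|A|$.

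(b) {\em If $\{g>s\}=\{h>s\}=A$, then $\{Tg>s\}=\{Th>s\}$.} The last two sets lie in $\{T\max\{g,h\}>s\}$, and all three have measure $|A|$.

\smallskip

(i) By (a), $\{T1_A>0\}=\{T1_A>1-1/k\}$ for $k\in\N$, while $\{T1_A>1\}$ is null. Hence $\di_TA=\{T1_A>0\}$, and both properties are inherited from $T$.

(ii) Put $A=\{f>t\}$ and
$$
g=(1+|t|)1_A+\min\{t,0\},\qquad\text{so that}\qquad \{g>t\}=\{g>0\}=A.
$$
If $t\ge0$, then $g\in\cV\subset X$. If $t<0$, then $f$ takes negative values, so $X=\cM$ or $\cS$, and $g\in\cS\subset X$. Applying (b), (a), and (b) in turn gives
$$
\{Tf>t\}=\{Tg>t\}=\{Tg>0\}=\{T1_A>0\}=\di_TA.
$$

(iii) Let $a=\essinf f$. For $k\in\N$, let $A_k=\{x:\|x\|<k\}$ and $h_k=t+(a-t)1_{A_k}$, and let $f_0(x)=-\|x\|$. Then $h_k,f_0\in\cS$ and $h_k\le f$. By (ii), used twice,
$$
\{Tf>t\}\supset\{Th_k>t\}=\di_TA_k=\{Tf_0>-k\}.
$$
The sets on the right cover $\R^n$, because $Tf_0$ is real valued.
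\end{proof}

\section{Maps between sets and between functions}\label{sets}

\begin{lem}\label{twoballs}
Let $B$ be a ball disjoint from $H$. If $F\subset B\cup B^\dagger$ is measurable, $|F|=|B|$, and $S(F)\le S(B)$, then $F=B$ or $F=B^\dagger$.
\end{lem}

\begin{proof}
Write $B=B(c,r)$. Define $V(x)=(x-c)/r$ near $B$ and $V(x)=(x-c^\dagger)/r$ near $B^\dagger$. Then $\int_F\dv V\,dx=n|F|/r=S(B)$. Let $W$ be a $C^1$ vector field with compact support in the interior of $B\cup B^\dagger$. Since $\|V\|<1$ in this interior, we have $\|V+\ee W\|\le1$ on $B\cup B^\dagger$ when $|\ee|$ is small. By \eqref{per},
$$
S(B)+\ee\int_F\dv W\,dx=\int_F\dv(V+\ee W)\,dx\le S(F)\le S(B).
$$
As $\ee$ can have either sign, $\int_F\dv W\,dx=0$. Thus $1_F$ has zero distributional gradient inside each of the two balls, and so is essentially constant on each. Since $|F|=|B|$, it equals $1$ on exactly one of them.
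\end{proof}

With $\cE=\cC^n$ or $\cL^n$, the next theorem yields \cite[Theorem~6.16]{BGGK1}.

\begin{thm}\label{thmsets}
Let $\cE\subset\cL^n$ contain all balls and be closed under finite unions. If $\di:\cE\to\cL^n$ is monotonic, measure preserving, and satisfies {\rm(B1)} and {\rm(B2)}, then $\di$ essentially equals $\Id$, $\dagger$, $P_H$, or $P_H^\dagger$.
\end{thm}

\begin{proof}
Let $B$ be a ball disjoint from $H$. Monotonicity and (B1) give $\di B\subset B\cup B^\dagger$, so $\di B=B$ or $\di B=B^\dagger$ by (B2) and Lemma~\ref{twoballs}. By monotonicity, a ball contained in $B$ is subject to the same alternative as $B$. Any two balls in one of the open half-spaces bounded by $H$ lie in a third ball in that half-space, so the alternative depends only on the half-space. Hence there is a map $\psi:\R^n\to\R^n$, equal on each of $H^+$ and $H^-$ to either the identity or the reflection, such that $\di B(x,r)=B(\psi(x),r)$ whenever $B(x,r)$ is disjoint from $H$.

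Fix $E\in\cE$. For $A\in\cE$ we have $\di A\cup\di E\subset\di(A\cup E)$, and therefore
$$
|\di A\setminus\di E|\le|\di(A\cup E)|-|\di E|=|A\cup E|-|E|=|A\setminus E|.
$$
Let $x\notin H$ and let $r$ be small. Taking first $A=B(x,r)$, and then $A=B(x,r)\cup B(x^\dagger,r)$, for which $\di A=A$, we obtain
\begin{align*}
|B(\psi(x),r)\setminus\di E|&\le|B(x,r)\setminus E|,\\
|B(x,r)\setminus\di E|&\le|B(x,r)\setminus E|+|B(x^\dagger,r)\setminus E|.
\end{align*}
So if $x$ is a density point of $E$, then $\psi(x)$ is a density point of $\di E$. If both $x$ and $x^\dagger$ are density points of $E$, then $x$ is a density point of $\di E$. Since $\psi$ takes null sets to null sets, the density theorem gives
\begin{equation}\label{key}
\psi(E)\cup(E\cap E^\dagger)\subset\di E.
\end{equation}
The left side is $E$ if $\psi$ is the identity and $E^\dagger$ if $\psi$ is the reflection. By \eqref{polset}, it is $P_HE$ if $\psi$ folds $\R^n$ onto $H^+$ and $P_H^\dagger E$ if $\psi$ folds $\R^n$ onto $H^-$. In each case its measure is $|E|=|\di E|$, so equality holds in \eqref{key}. As $\psi$ does not depend on $E$, the theorem follows.
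\end{proof}

We can now prove the main theorem. The cases $X=\cS,\cV$ give \cite[Theorem~6.21]{BGGK1}, and the cases $X=\cM,\cM_+$ give \cite[Theorem~6.22]{BGGK1}.

\begin{thm}\label{thmmain}
Let $X=\cS$ or $\cM$ (or $X=\cV$ or $\cM_+$), and let $T:X\to X$ be a rearrangement. Suppose that $\di_T$ satisfies {\rm(B1)} and {\rm(B2)}, as it does if it is perimeter preserving on convex bodies and invariant on $H$-symmetric unions of two disjoint balls. Then there is an $R\in\{\Id,\dagger,P_H,P_H^\dagger\}$ such that $Tf=Rf$, essentially, for all $f\in\cS$ (or all $f\in\cV$, respectively).
\end{thm}

\begin{proof}
By Theorems~\ref{levels}(i) and~\ref{thmsets}, $\di_T$ agrees on $\cL^n$ with one of the four maps, say $R$. Let $f$ be as in the statement. If $t>\essinf f$, Theorem~\ref{levels}(ii) gives
$$
\{Tf>t\}=\di_T\{f>t\}=R\{f>t\}=\{Rf>t\}.
$$
If $t<\essinf f$, then $\{Rf>t\}=\R^n$. Also $\{Tf>t\}=\R^n$, by Theorem~\ref{levels}(iii) when $X=\cS$ or $\cM$, and because $t<0\le Tf$ when $X=\cV$ or $\cM_+$. Thus the super-level sets of $Tf$ and $Rf$ agree at all levels with at most one exception, and $Tf=Rf$.
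\end{proof}

\section{Appendix}

The formulas of \cite[Theorems~4.8(ii) and~4.9]{BGGK1} also follow quickly from Theorem~\ref{levels}.

\begin{cor}
Let $X=\cS$ or $\cV$, let $T:X\to X$ be a rearrangement, let $f\in X$, and put $a=\essinf f$.

\noindent{\rm(i)} We have $\{Tf\ge t\}=\di_T\{f\ge t\}$ for $t>a$, and for almost all $x$,
$$
Tf(x)=\max\left\{\sup\{t\in\Q: t>a,\ x\in\di_T\{f\ge t\}\},\,a\right\}.
$$

\noindent{\rm(ii)} If $X=\cS$ and $\varphi:\R\to\R$ is right-continuous and non-decreasing, then $\varphi\circ f\in\cS$ and $T(\varphi\circ f)=\varphi\circ Tf$.
\end{cor}

\begin{proof}
(i) Let $t_k>a$ increase strictly to $t$. By Theorem~\ref{levels},
$$
\{Tf\ge t\}=\bigcap_k\{Tf>t_k\}=\bigcap_k\di_T\{f>t_k\}\supset\di_T\{f\ge t\}.
$$
Both ends have the finite measure $\lim_k|\{f>t_k\}|=|\{f\ge t\}|$, so they are equal. Moreover $Tf\ge a$, by Theorem~\ref{levels}(iii) if $X=\cS$ and trivially if $X=\cV$. The formula for $Tf$ follows after discarding countably many null sets.

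(ii) Put $g=\varphi\circ f$ and let $t\in\R$. There is an $s\in[-\infty,\infty]$ such that $\varphi(y)\ge t$ if and only if $y\ge s$. Then
$$
\{g\ge t\}=\{f\ge s\}\quad\text{and}\quad\{\varphi\circ Tf\ge t\}=\{Tf\ge s\}.
$$
The set $\{g\ge t\}$ is $\R^n$ if $s\le a$ and has finite measure if $s>a$. It follows that $g\in\cS$, and that $t\le\essinf g$ exactly when $s\le a$. Apply (i) to $f$ and to $g$. The sets $\{Tg\ge t\}$ and $\{Tf\ge s\}$ both equal $\R^n$ if $s\le a$, both equal $\di_T\{f\ge s\}$ if $a<s<\infty$, and are both null if $s=\infty$. Hence $\{Tg\ge t\}=\{\varphi\circ Tf\ge t\}$ for all $t$, and so $Tg=\varphi\circ Tf$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
A.~Baernstein II and B.~A.~Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, {\em Duke Math. J.} {\bf 43} (1976), 245--268.

\bibitem{BGGK1}
G.~Bianchi, R.~J.~Gardner, P.~Gronchi, and M.~Kiderlen, Rearrangement and polarization, {\em Adv. Math.} {\bf 374} (2020), 107380. Results are numbered as in {\tt arXiv:1912.07498}.

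\bibitem{BGGK2}
G.~Bianchi, R.~J.~Gardner, P.~Gronchi, and M.~Kiderlen, The P\'olya-Szeg\H{o} inequality for smoothing rearrangements, {\em J. Funct. Anal.} {\bf 287} (2024), 110422.

\bibitem{BGGK3}
G.~Bianchi, R.~J.~Gardner, P.~Gronchi, and M.~Kiderlen, Approximation of rearrangements by polarizations, {\em Nonlinear Anal.} (2026). Results are numbered as in {\tt arXiv:2509.02162}.

\bibitem{BG}
G.~Bianchi and P.~Gronchi, Symmetrizations, in: {\em Convex Geometry}, Lecture Notes in Mathematics, 2332, pp.~233--292, Springer, 2023.

\bibitem{BS}
F.~Brock and A.~Y.~Solynin, An approach to symmetrization via polarization, {\em Trans. Amer. Math. Soc.} {\bf 352} (2000), 1759--1796.

\bibitem{CCMN}
V.~Caselles, A.~Chambolle, S.~Moll, and M.~Novaga, A characterization of convex calibrable sets in $\R^N$ with respect to anisotropic norms, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 25} (2008), 803--832.

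\bibitem{CT}
M.~G.~Crandall and L.~Tartar, Some relations between nonexpansive and order preserving mappings, {\em Proc. Amer. Math. Soc.} {\bf 78} (1980), 385--390.

\bibitem{EG}
L.~C.~Evans and R.~F.~Gariepy, {\em Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, FL, 1992.

\bibitem{Wol}
V.~Wolontis, Properties of conformal invariants, {\em Amer. J. Math.} {\bf 74} (1952), 587--606.

\end{thebibliography}

\end{document}
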